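\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{prob}[theo]{Problem}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Index-exponent pairs in residual characteristic $p$]{On index-exponent pairs of arbitrary $p$-primary exponent over Henselian fields of residual characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(K,v)$ be a Henselian discrete valued field whose residue field $\wh K$ has characteristic $p$ and satisfies $[\wh K:\wh K^p]=p^n$, $n\ge 1$. Chipchakov has found a central division $K$-algebra of exponent $p$ and degree $p^n$. We prove that, for every $m$, there is one of exponent $p^m$ whose degree is divisible by $p^{mn}$, and equal to $p^{mn}$ if $p$ is odd. The bound is optimal for all $p$, $m$ and $n$. If $[\wh K:\wh K^p]=\infty$, then every pair $(p^s,p^m)$ with $s\ge m\ge 1$ is an index-exponent pair over $K$. The lower bound is also extended to Henselian valuations with an arbitrary value group.
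\end{abstract}

\maketitle

\section{\bf Introduction}

For a field $E$, let $\Br(E)$ be its Brauer group and $d(E)$ the class of finite-dimensional central division $E$-algebras. Fix a prime $p$. We call $(p^s,p^m)$ an \emph{$E$-pair} if some $D\in d(E)$ has $\deg(D)=p^s$ and $\exp(D)=p^m$. This requires $s\ge m$. The Brauer $p$-dimension $\Brd_p(E)$ is the least integer $d\ge0$ such that $s\le md$ for all $E$-pairs, or $\infty$ if there is no such integer. A lower bound on $\Brd_p(E)$ needs only one algebra, and it gives no information on the indices that occur at other exponents. The finer problem of describing all pairs has been studied for several classes of Henselian fields in \cite{Ch15,Ch18}.

Let $(K,v)$ be a Henselian discrete valued field (an HDV-field) with $\mathrm{char}(\wh K)=p$ and $[\wh K:\wh K^p]=p^n$, $n\ge1$. Parimala and Suresh \cite{PS} have shown that $\Brd_p(K)\le 2n$. Bhaskhar and Haase \cite{BH} have conjectured that the supremum of $\Brd_p$ over the finite extensions of $K$ is $n$ or $n+1$. The lower bound in this conjecture is the main result of Chipchakov \cite[Theorem~2.1]{Ch}: $(p^n,p)$ is always a $K$-pair, and $\Brd_p(K)=\infty$ exactly when $[\wh K:\wh K^p]$ is infinite. In mixed characteristic, the upper bound has been proved by Srimathy \cite{Sr} for odd $p$, and for $p=2$ under a condition on $\Br(\wh K)$. Dutta \cite{Du} has refined her bounds for higher cohomology groups. Zhao \cite{Zh} has obtained the smaller bound $p^n$ for the index of a class of exponent $p$ whose Swan conductor is prime to $p$.

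To our knowledge, the lower bounds proved so far for arbitrary $K$ all come from algebras of exponent $p$. The algebra in \cite{Ch} is built from a totally ramified extension with Galois group $(\Z/p)^n$. This construction cannot be repeated with $(\Z/p^m)^n$ in general, because the fields of type II in Kurihara's classification have no totally ramified cyclic $p$-extensions of large degree \cite[12.2]{Ku}. The present paper obtains the optimal lower bound at every exponent by a construction that does not need such extensions of $K$.

\section{\bf Statement of the main results}

Write $\G_E$ for the absolute Galois group of a field $E$. Our main result is the following. The case $m=1$ is due to Chipchakov in parts (a) and (b).

\begin{theo}\label{main}
Let $(K,v)$ be an {\rm HDV}-field with $\mathrm{char}(\wh K)=p>0$.

{\rm (a)} The degree $[\wh K:\wh K^p]$ is infinite if and only if $(p^s,p^m)$ is a $K$-pair for all $s\ge m\ge1$.

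{\rm (b)} Let $[\wh K:\wh K^p]=p^n$, $n\in\N$. For every $m\in\N$, there is $D\in d(K)$ with $\exp(D)=p^m$ and $p^{mn}\mid\deg(D)$. If $p>2$, one can take $\deg(D)=p^{mn}$.

{\rm (c)} In the setting of {\rm (b)}, assume that $\cd_p(\G_{\wh K})=0$, or that $p>2$ and $\Brd_p(\wh K)<n$. Then, for every $m\in\N$, the greatest degree of an algebra in $d(K)$ of exponent $p^m$ is exactly $p^{mn}$.
\end{theo}

Part (c) applies whenever $\wh K$ is separably closed, so the bound in (b) cannot be raised for any $p$, $m$ or $n$.

The next result concerns the indices between $p^m$ and $p^{mn}$. If $\mathrm{char}(K)=0$, let $e=|v(K):\Z v(p)|$ be the absolute ramification index and $p^a$ the greatest power of $p$ dividing $e$. If $\mathrm{char}(K)=p$, put $a=0$.

\begin{theo}\label{pairs}
In the setting of Theorem \ref{main} {\rm (b)}, let $1\le m\le s\le mn$. Then $(p^s,p^m)$ is a $K$-pair in each of the following cases:

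{\rm (a)} $s\le m(n-a)$, which is automatic if $a=0$;

{\rm (b)} $p>2$ and $a=1$;

{\rm (c)} $p>2$, $n\ge 2a$ and $s\le mn-a$.

\noindent In all cases, $(p^{s'},p^m)$ is a $K$-pair for some $s'$ with $s\le s'\le s+c$, where $c$ depends only on $K$.
\end{theo}

Suppose that $a=0$, or that $p>2$ and $a=1$. Under the assumptions of Theorem \ref{main} (c), the two theorems then give the complete list of nontrivial $p$-primary $K$-pairs: they are the pairs $(p^s,p^m)$ with $1\le m\le s\le mn$.

Our last result removes the assumption that $v$ is discrete.

\begin{theo}\label{general}
Let $v$ be a nontrivial Henselian valuation of a field $K$, with $\wh K$ imperfect of characteristic $p$. Define $n,\tau\le\infty$ by $[\wh K:\wh K^p]=p^n$ and $|v(K):pv(K)|=p^\tau$. Let $m,\nu\in\N$ and $\nu<n+\tau$.

{\rm (a)} If $\mathrm{char}(K)=p$, or if the interval $[0,v(p)]$ of $v(K)$ is infinite, then $(p^s,p^m)$ is a $K$-pair whenever $m\le s\le m\nu$.

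{\rm (b)} In all cases, there is $D\in d(K)$ with $\exp(D)=p^m$ and $p^{m\nu}\mid\deg(D)$. In particular, $\Brd_p(K)\ge n+\tau-1$.
\end{theo}

For $\mathrm{char}(K)=p$, this is a variation on \cite[Lemma~4.2]{Ch15}; the main content of the three theorems lies in mixed characteristic. There we use cyclic algebras defined by $\Z_p$-extensions of a subfield with perfect residue field. Their degrees may exceed $p^m$, but their defining scalars are chosen to be norms, which bounds their exponents by $p^m$. Over one further $\Z_p$-extension, these scalars can be replaced by powers of lifts of a $p$-basis, and the index can be computed.

Section 3 contains preliminaries, Section 4 the construction, and Section 5 the upper bounds. The theorems are proved in Section 6. Section 7 states what remains open.

Throughout, $\N=\{1,2,\dots\}$, Brauer groups are written additively, and $\alpha_L$ is the image of a class $\alpha$ over an extension $L$. For a Henselian field $K$, we denote by $O_K$ its valuation ring and by $K_{\ur}$ its maximal inertial extension. A \emph{$1$-unit} is a unit with residue $1$. Given a character $\chi:\G_K\to\mathbb Q/\Z$ and $b\in K^*$, we write $(\chi,b)$ for the cyclic algebra and for its class. This class is bilinear in $\chi$ and $b$, and it vanishes if $b$ is a norm from the field cut out by $\chi$.

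\section{\bf Preliminaries}

A $p$-primary Brauer class of an HDV-field $K$ of residual characteristic $p$ is called \emph{tame} if $K_{\ur}$ splits it, and \emph{wild} otherwise. We use the following known results; see \cite[Theorem~2.8 and Section~5]{JW} for (a) and (b), and \cite[Fact~3.5]{Ch} for (c).

\begin{fact}\label{known}
{\rm (a)} For any Henselian field $K$, inertial lifting is an injective homomorphism $\Br(\wh K)\to\Br(K)$ that preserves indices.

{\rm (b)} A tame class $\alpha$ over an {\rm HDV}-field has an inertial splitting field of degree $\ind(\alpha)$. Given a uniformizer $\pi$, it is uniquely of the form $\beta+(\chi,\pi)$, with $\beta$ and $\chi$ lifted from the residue field.

{\rm (c)} Extension of scalars from an {\rm HDV}-field to its completion preserves indices and exponents.
\end{fact}

For a valued division ring $D$, let $\gr(D)$ be the associated graded ring, and let $\tilde x\in\gr(D)$ be the leading term of $x\in D^*$. The ring $\gr(D)$ has no zero divisors. The next lemma extends \cite[Lemma~3.6]{Ch}; its proof uses the graded method of \cite{TW}.

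\begin{lemm}\label{division}
Let $(K,v)$ be Henselian with $\mathrm{char}(\wh K)=p$. Let $\chi_1,\dots,\chi_\nu$ be characters of orders $p^{m_1},\dots,p^{m_\nu}$ that together cut out an extension $M/K$ of degree $p^{m_1+\dots+m_\nu}$, with $\wh M/\wh K$ purely inseparable. Let $b_1,\dots,b_r\in K$ be units whose residues are $p$-independent in $\wh M$, and let $b_{r+1},\dots,b_\nu\in K^*$ have values linearly independent in $v(M)/pv(M)$. Then $D=\bigotimes_i(\chi_i,b_i)$ is a division algebra of exponent $p^{\max m_i}$.
\end{lemm}

\begin{proof}
We have $D=\bigoplus_I Mx^I$, $0\le I_i<p^{m_i}$, where the $x_i$ commute, $x_i^{p^{m_i}}=b_i$, and each $x_i$ acts on $M$ by an element of $\G(M/K)$. This group acts trivially on $\wh M$. For $f\in M^*$, the map sending $\sigma$ to the residue of $\sigma(f)/f$ is therefore a homomorphism from a $p$-group to $\wh M^*$, so it is trivial. Thus $\G(M/K)$ acts trivially on $\gr(M)$.

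Filter $D$ by the function
\[
\sum_I f_Ix^I\longmapsto\min_I\Big(v(f_I)+\sum_i I_i\,p^{-m_i}v(b_i)\Big).
\]
This is a ring filtration, and its graded ring is the commutative ring
\[
R=\gr(M)[X_1,\dots,X_\nu]\big/\big(X_i^{p^{m_i}}-\tilde b_i\big)_{i\le\nu}.
\]
Taking homogeneous components, one sees from the assumptions that the monomials $\tilde b^I$, $0\le I_i<p$, are linearly independent over $\gr(M)^p$. So the $\tilde b_i$ are $p$-independent in the fraction field $Q$ of $\gr(M)$, and $R\otimes_{\gr(M)}Q$ is a field. As $R$ is free over $\gr(M)$, it is a domain. Hence $D$ is a division algebra.

Let $m=\max m_i$; we may assume $m\ge1$. Then $p^m[D]=0$, and $p^{m-1}[D]$ is the sum of the classes $(p^{m-1}\chi_i,b_i)$ with $m_i=m$. The part already proved applies to this sum and shows that it is nonzero.
\end{proof}

The existence of a central division algebra of given degree and exponent is a first-order property of a field. By \L o\'s's theorem, a field and its ultrapowers thus have the same pairs. We combine this with the usual coarsening argument from the model theory of valued fields.

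\begin{lemm}\label{ultra}
Let $(K,v)$ be Henselian of mixed characteristic $(0,p)$, with $\wh K$ infinite. Assume that $v(K)$ has a convex subgroup $\Z$ containing $v(p)=e$. Let $(\mathcal K,v)$ be a nonprincipal ultrapower of $(K,v)$ over $\N$, let $w$ be the coarsening of $v$ with value group $v(\mathcal K)/\Z$, and let $K^\sharp$ be the residue field of $w$. Then:

{\rm (a)} $K^\sharp$ is a complete discrete valued field of characteristic $0$ and absolute ramification index $e$;

{\rm (b)} its residue field $k$ satisfies $[k:k^p]=[\wh K:\wh K^p]$ in $\N\cup\{\infty\}$, and $\bigcap_i k^{p^i}$ is infinite;

{\rm (c)} every $K^\sharp$-pair is a $K$-pair.
\end{lemm}

\begin{proof}
The valuation $v$ induces on $K^\sharp$ a valuation with group $\Z$, in which $p$ has value $e$. It is complete because $\mathcal K$ is $\aleph_1$-saturated. Its residue field $k$ is the ultrapower of $\wh K$, which gives the equality in (b). The classes of the sequences $(x^{p^j})_j$, $x\in\wh K$, are distinct elements of $\bigcap_i k^{p^i}$. Since $w$ is Henselian, (c) follows from Fact \ref{known} (a) and \L o\'s's theorem.
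\end{proof}

\section{\bf Constant $\Z_p$-extensions and classes of large index}

In this section $K$ is a complete discrete valued field of characteristic $0$. Its residue field $k$ has characteristic $p$ and satisfies $[k:k^p]=p^n$, $1\le n\le\infty$. We assume that the perfect field $k_0=\bigcap_i k^{p^i}$ is infinite. Let $K_0\subseteq K$ be the fraction field of a Cohen subring of $O_K$. Then $[K:K_0]=e$, and $K_0$ contains $F=W(k_0)[1/p]$.

\begin{lemm}\label{towers}
There are continuous homomorphisms $\psi_i:\G_F\to\Z_p$, $i\ge0$, such that $(\psi_0,\dots,\psi_r)$ maps the inertia group of $K$ onto $\Z_p^{r+1}$, for every $r$.
\end{lemm}

\begin{proof}
Let $I$ be the inertia group of $F$, and let $U$ be the unit group of $W(\bar k_0)$, viewed as a proalgebraic group. Serre's local class field theory \cite{Se1} gives canonical isomorphisms $\mathrm{Hom}(I,\Z/p^t)\cong\mathrm{Ext}(U,\Z/p^t)$. For $\lambda\in W(k_0)$, pull back the Artin--Schreier--Witt extensions
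\[
0\to\Z/p^t\to W_t\to W_t\to0
\]
along the homomorphism $U\to W$, $u\mapsto\lambda p^{-1}\log u$. This gives a homomorphism $\varphi_\lambda:I\to\Z_p$. It is additive in $\lambda$, and it is $\G_{k_0}$-invariant because the construction is defined over $k_0$.

On $1$-units $u=1+px$, the map $\lambda p^{-1}\log u$ reduces modulo $p$ to $\hat\lambda\hat x$ if $p>2$, and to $\hat\lambda(\hat x+\hat x^2)$ if $p=2$. When $\hat\lambda\notin\mathbb F_p$, these polynomials define nontrivial Artin--Schreier coverings of $\mathbb G_a$. The projection of $U$ onto this quotient $\mathbb G_a$ has connected kernel, so $\varphi_\lambda$ is then nonzero modulo $p$. As $k_0$ is infinite, the reductions of the $\varphi_\lambda$ form an infinite subgroup of $\mathrm{Hom}(I,\Z/p)$.

Pushing out $1\to I\to\G_F\to\G_{k_0}\to1$ along $\varphi_\lambda$ gives a central extension of $\G_{k_0}$ by $\Z_p$. It splits, since $\cd_p(\G_{k_0})\le1$ \cite[I.3.4, II.2.2]{Se2}. Hence $\varphi_\lambda$ extends to $\G_F$.

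The fields $F$ and $K_0$ have a common uniformizer, and $k_0$ is perfect, so the inertia group of $K_0$ maps onto $I$. The image of the inertia group of $K$ therefore has finite index in $I$, and only finitely many characters $I\to\Z/p$ vanish on it. We can thus choose the $\psi_i$ among the extended $\varphi_\lambda$ so that their reductions modulo $p$ are linearly independent on this image. Nakayama's lemma gives the required surjectivity.
\end{proof}

Let $F_i/F$ be the totally ramified $\Z_p$-extension defined by $\psi_i$. Denote by $F_{i,t}$ its layer of degree $p^t$, and by $\chi_{i,t}$ the character $p^{-t}\psi_i$ with values in $\mathbb Q_p/\Z_p$. The extension $KF_i/K$ need not be totally ramified, but the next lemma shows that its residue field does not depend on $i$. The use of constant extensions for such purposes goes back to Epp \cite{Ep}; deeply ramified ones are used by Koroteev and Zhukov \cite{KZ}.

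\begin{lemm}\label{deep}
{\rm (a)} Let $L$ be an algebraic extension of $KF_i$, and let $M/F$ be a finite Galois extension. Then $\wh{LM}/\wh L$ is separable, and every $1$-unit of $L$ is a norm from $LM$.

{\rm (b)} The residue field $k'$ of $KF_i$ is independent of $i$. It is purely inseparable over $k$, of degree at most $p^a$.
\end{lemm}

\begin{proof}
(a) By Tate's theorem \cite[3.2, Proposition~9]{Ta}, the image of the trace $O_{MF_i}\to O_{F_i}$ contains the maximal ideal. So, for each $\epsilon>0$, some $y\in O_{MF_i}$ has trace of value less than $\epsilon$. The group $G=\G(LM/L)$ is a subgroup of $\G(MF_i/F_i)$. For a subgroup $H$ of $G$, put $\Tr_H=\sum_{\sigma\in H}\sigma$. The full trace of $y$ is a sum of conjugates of $\Tr_H(y)$, whence $v(\Tr_H(y))<\epsilon$.

Let $H$ be the inertia subgroup of $G$, let $z\in O_{LM}$, and choose $\epsilon$ smaller than all the values $v(\sigma z-z)$, $\sigma\in H$. Then
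\[
\frac{\Tr_H(yz)}{\Tr_H(y)}-z=\frac{\sum_{\sigma\in H}\sigma(y)(\sigma z-z)}{\Tr_H(y)}
\]
has positive value. Thus $LM$ has the same residue field as the inertial extension $(LM)^H$ of $L$. This proves the first assertion.

Now let $u\ne1$ be a $1$-unit of $L$, and choose $2\epsilon<v(u-1)$. The polynomial
\[
f(X)=\prod_{\sigma\in G}(1+\sigma(y)X)-u\in O_L[X]
\]
satisfies $v(f(0))>2v(f'(0))$. By Hensel's lemma it has a root $x\in L$, and $u$ is the norm of $1+xy$.

(b) The Galois group of $KF_0F_i/K$ equals its inertia subgroup, so the residue extension is purely inseparable. By (a), the residue field of $KF_0F_i$ is separable over those of $KF_0$ and $KF_i$. The three residue fields therefore coincide. Finally, $K_0F_{i,t}$ has residue field $k$, and $[KF_{i,t}:K_0F_{i,t}]=e$ by Lemma \ref{towers}. Hence $[\wh{KF_{i,t}}:k]$ is a power of $p$ dividing $e$, for every $t$.
\end{proof}

We have $[k':k'^p]=p^n$ and $[k':k'^pk]\le p^a$. If $n<\infty$, we can therefore choose a $p$-basis $\xi_1,\dots,\xi_n$ of $k'$ with $\xi_i\in k$ for $i\le n-a$. If $n=\infty$, we choose an infinite sequence $\xi_1,\xi_2,\dots$ in $k$ that is $p$-independent in $k'$.

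By Lemma \ref{deep} (b), $\xi_i$ is the residue of a unit $w_i\in KF_{i,j_i}$, for some $j_i\ge0$. We take $j_i=0$ whenever $\xi_i\in k$. Define
\[
b_i=N_{KF_{i,j_i}/K}(w_i),\qquad \alpha_i(t)=(\chi_{i,t+j_i},b_i)\in\Br(K)\quad(t\ge0).
\]
Since $b_i$ is a norm from $KF_{i,j_i}$, we have
\begin{equation}\tag{4.1}\label{basic}
\alpha_i(0)=0,\qquad p\,\alpha_i(t+1)=\alpha_i(t),\qquad \ind(\alpha_i(t))\mid p^{t+j_i}.
\end{equation}

Put $E=K_{\ur}F_0$. Its residue field is a separable closure of $k'$, so the $\xi_i$ remain $p$-independent in $\wh E$. Fix units $z_i\in E$ with residues $\xi_i$.

\begin{prop}\label{lower}
Let $m_1,\dots,m_\nu\ge0$ be integers, with maximum $m$ and sum $s$.

{\rm (a)} The characters $\chi_{i,m_i}$, $1\le i\le\nu$, cut out an extension of $E$ of degree $p^s$ with residue field $\wh E$.

{\rm (b)} $\alpha_i(t)_E=(\chi_{i,t},z_i)$, for all $1\le i\le n$ and $t\ge0$.

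{\rm (c)} If $\nu\le n$, then $\alpha=\sum_{i=1}^\nu\alpha_i(m_i)$ has exponent $p^m$ over both $K$ and $K_{\ur}$, and
\[
p^s\le\ind(\alpha)\le p^{s+j_1+\dots+j_\nu}.
\]
\end{prop}

\begin{proof}
(a) The group $\G_E$ is the kernel of $\psi_0$ on the inertia group of $K$, so Lemma \ref{towers} gives the degree. The residue extension is separable by Lemma \ref{deep} (a), hence trivial.

(b) The group $\G(KF_{i,j_i}/K)$ acts trivially on residues, so $b_i$ has residue $\xi_i^{p^{j_i}}$. Thus $b_i=z_i^{p^{j_i}}u_i$ for a $1$-unit $u_i\in E$. By Lemma \ref{deep} (a), $(\chi_{i,t+j_i},u_i)=0$ in $\Br(E)$. It follows that
\[
\alpha_i(t)_E=p^{j_i}(\chi_{i,t+j_i},z_i)=(\chi_{i,t},z_i).
\]

(c) By (a), (b) and Lemma \ref{division}, $\alpha_E$ has index $p^s$ and exponent $p^m$. On the other hand, \eqref{basic} gives $p^m\alpha=0$ and the upper bound on $\ind(\alpha)$.
\end{proof}

\section{\bf Upper bounds for wild classes}

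The results of this section are needed only for exact values of the index and for optimality. Here $(K,v)$ is an HDV-field with $\mathrm{char}(\wh K)=p$ and $[\wh K:\wh K^p]=p^n$, $n\in\N$. We assume that $p>2$ or $\cd_2(\G_{\wh K})=0$. These conditions pass to finite extensions of $K$.

Zhao \cite{Zh} proves the next bound when the Swan conductor is prime to $p$, and deduces it in general from a conjecture on symbol lengths. As he notes, the case $n=1$ is due to Kato. Our proof starts from the splitting fields of Albert \cite{Al} and Srimathy \cite{Sr}.

\begin{lemm}\label{wild}
If $\alpha\in\Br(K)$ is wild of exponent $p$, then $\ind(\alpha)\mid p^n$.
\end{lemm}

\begin{proof}
Neither the index nor the wildness of $\alpha$ is changed by completion (apply Fact \ref{known} (c) to $K$ and $K_{\ur}$), or by an extension of degree prime to $p$. So we assume that $K$ is complete. If $\mathrm{char}(K)=0$, we also assume that it contains a primitive $p$-th root of unity $\zeta$, and put $\kappa=v(\zeta-1)=v(p)/(p-1)$.

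\smallskip
\emph{Step 1: a splitting field.} Let $b_0$ be a uniformizer, and let $b_1,\dots,b_n$ lift a $p$-basis of $\wh K$. Put $P=K(z_0,\dots,z_n)$, where $z_i^p=b_i$. Then $[P:K]=p^{n+1}$ and
\begin{equation}\tag{5.1}\label{orth}
\gr(P)^p=\gr(K),\qquad v\Big(\sum_I c_Iz^I\Big)=\min_I v(c_Iz^I)\quad(c_I\in K,\ 0\le I_i<p).
\end{equation}
The field $P$ splits $\alpha$. In characteristic $p$, this holds because $P=K^{1/p}$. In characteristic $0$, it is \cite[Corollary~4.4]{Sr}, and we recall the argument.

Every unit of $K$ is congruent modulo $p$ to a finite sum of terms $c^pb^I$ with $c\in O_K$, hence to a $p$-th power in $O_P$. By the Merkurjev--Suslin theorem, $\alpha_P$ is thus a sum of symbols $(1-x,1-y)_\zeta$ with nonzero $x,y\in pO_P$. The Steinberg relation gives
\[
(1-x,1-y)_\zeta=-\Big(1+\frac{xy}{1-x},\,x(1-y)\Big)_\zeta .
\]
If $p>2$, the first entry on the right is a $p$-th power, since $2v(p)>p\kappa$. If $p=2$, it lies in $1+4O_P$, and it is a square because $\wh P$ has no separable quadratic extension.

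Suppose now that the lemma fails. Then the division algebra $D$ in the class $\alpha$ has degree $p^{n+1}$ and contains $P$ as a maximal subfield. For $x,y\in D^*$,
\begin{equation}\tag{5.2}\label{comm}
v(xy-yx)\ge v(x)+v(y),\quad\text{with strict inequality if }p=2.
\end{equation}
Indeed, if $p=2$, all finite separable extensions of $\wh K$ have odd degree. So $\wh D$ is a purely inseparable field extension of $\wh K$. A uniformizer of $D$ acts trivially on it, and $\gr(D)$ is commutative.

We shall find $\eta\in O_D$ whose reduced trace is a unit. This gives a contradiction, as follows. For $L=K(\eta)$, the residue of $\Trd(\eta)$ equals
\[
\frac{\deg(D)}{[L:K]}\,|v(L):v(K)|\,\Tr_{\wh L/\wh K}(\hat\eta).
\]
If it is nonzero, then $L$ is an inertial maximal subfield of $D$, so $\alpha$ is tame.

\smallskip
\emph{Step 2: characteristic $p$.} By Albert's theorem \cite[Ch.~VII, Theorem~28]{Al}, $D$ is generated over $P$ by commuting elements $u_0,\dots,u_n$ with $u_i^p-u_i\in K$ and $[u_i,z_j]=\delta_{ij}z_j$. Thus $u_i$ induces on $P$ the derivation $\partial_i=z_i\,\partial/\partial z_i$. By \eqref{orth}, $v(\partial_jf)\ge v(f)$ for $f\in P^*$, with equality for some $j$ unless $\tilde f\in\gr(P)^p$.

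Every $y\in u_i+P$ has $v(y)\le0$, since $[y,z_i]=z_i$. For each $i$, choose $y_i\in u_i+P$ of maximal value. Fix $i$ for which $\mu=v(y_i)$ is least, and suppose $\mu<0$. Then $\tilde y_i$ commutes with $\gr(P)$. The element $g=y_i^p-y_i$ centralizes $P$, so $g\in P$, and $\tilde g=\tilde y_i^{\,p}$. An equality $\tilde g=\tilde f^p$ with $f\in P$ would give $\tilde y_i=\tilde f$, contrary to the choice of $y_i$. Hence $v(\partial_jg)=p\mu$ for some $j$.

The commutator $B=[y_j,y_i]$ also lies in $P$, and $\partial_jg=\partial_i^{p-1}B-B$. Therefore $v(B)\le p\mu$. As $\mu<0$, this contradicts \eqref{comm}.

So all $y_i$ lie in $O_D$. Put $\eta=y_0^{p-1}\cdots y_n^{p-1}$. It differs from $\prod_i u_i^{p-1}$ by a sum of terms $fu^I$, with $f\in P$ and $I_l<p-1$ for some $l$. Since $z_l^{-1}u_lz_l=u_l+1$, such a term has the form $z_l^{-1}xz_l-x$, so its reduced trace is zero. Hence $\Trd(\eta)=\Trd(\prod_i u_i^{p-1})=(-1)^{n+1}$.

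\smallskip
\emph{Step 3: characteristic $0$.} Define $\sigma_i\in\G(P/K)$ by $\sigma_i(z_j)=\zeta^{\delta_{ij}}z_j$. By \eqref{orth}, $v(\sigma_jf-f)\ge v(f)+\kappa$ for $f\in P^*$, with equality for some $j$ unless $\tilde f\in\gr(P)^p$.

The elements $x\in D^*$ inducing $\sigma_i$ on $P$ form a coset of $P^*$. They satisfy $z_i^{-1}xz_i=\zeta x$, which implies $v(x-1)\le\kappa$. Choose $x_i$ in this coset with $\mu_i=v(x_i-1)$ maximal; then $0\le\mu_i\le\kappa$. Fix $i$ for which $\mu=\mu_i$ is least, and suppose $\mu<\kappa$. Put $g=x_i^p\in P$. We claim that
\begin{equation}\tag{5.3}\label{jump}
v\big(\sigma_j(g)g^{-1}-1\big)=\kappa+p\mu\quad\text{for some }j.
\end{equation}

If $\mu=0$, then $\tilde x_i$ commutes with $\gr(P)$. By the maximality of $\mu_i$ it does not belong to $\gr(P)$, so $\tilde g\notin\gr(P)^p$. If $\mu>0$, put $y=x_i-1$. As $\mu<\kappa$, the element $\tilde y$ commutes with $\gr(P)$, and $g-1$ has leading term $\tilde y^p$. If this were $\tilde f^p$ with $f\in P$, we would have $\tilde y=\tilde f$ and $v((1+f)^{-1}x_i-1)>\mu$. So the leading term of $g-1$ is not in $\gr(P)^p$. This proves \eqref{jump} in both cases.

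Write $\sigma=\sigma_i$ and $\sigma'=\sigma_j$; here $j\ne i$ because $\sigma(g)=g$. Let $N$ and $N'$ be the norms from $P$ to the fixed fields $P^\sigma$ and $P^{\sigma'}$. Put $g'=x_j^p$ and $u=x_jx_ix_j^{-1}x_i^{-1}$. Then $u$ is a unit of $P$, and
\[
g^{\sigma'-1}=N(u),\qquad g'^{\,1-\sigma}=N'(u).
\]
Let $t=v(u-1)$. Apply \eqref{comm} to $x_i,x_j$ if $\mu=0$, and to $x_i-1,x_j-1$ if $\mu>0$. This gives $t\ge2\mu$, with strict inequality if $p=2$.

Since $p\alpha=0$, the $p$-th power of the cocycle of the crossed product $D$ is a coboundary. So there are $\lambda,\lambda'\in P^*$ with
\[
g^p=N(\lambda),\qquad g'^p=N'(\lambda'),\qquad u^p=\lambda^{\sigma'-1}\lambda'^{\,1-\sigma}.
\]
By Hilbert's Theorem 90, $\lambda=gd^{\sigma-1}$ and $\lambda'=g'd'^{\,\sigma'-1}$, for some $d,d'\in P^*$. The element $h=(d/d')^{\sigma'-1}$ is a $1$-unit, and substitution gives
\[
N(u)\,h^{\sigma-1}=u^p/N'(u).
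\]

Write $u=1+\sum_{l=0}^{p-1}T_l$ with $T_l\in P^{\sigma'}z_j^l$. By \eqref{orth}, $v(T_l)\ge t\ge0$. The difference
\[
N'(u)-u^p=\prod_{r=0}^{p-1}\Big(1+\sum_l\zeta^{rl}T_l\Big)-\Big(1+\sum_lT_l\Big)^p
\]
is a polynomial in the $T_l$ without constant term. Its coefficients lie in $\Z\cap(\zeta-1)\Z[\zeta]=p\Z$. Consequently,
\[
v\big(N(u)\sigma(h)-h\big)\ge v(p)+t.
\]
In the decomposition $P=\bigoplus_lP^\sigma z_i^l$, the component of $N(u)\sigma(h)-h$ with $l=0$ is $(N(u)-1)h_0$, where $h_0$ is the corresponding component of $h$. As $h_0$ is a $1$-unit, \eqref{orth} and \eqref{jump} yield $\kappa+p\mu\ge(p-1)\kappa+t$. This can be rewritten as
\[
(p-2)(\kappa-\mu)+(t-2\mu)\le0.
\]
Both summands are nonnegative. The first is positive if $p>2$, and the second if $p=2$, so we have a contradiction.

Thus $\mu_i=\kappa$ for every $i$, and the ordered product
\[
\eta=\prod_{i=0}^n\Big(\frac{x_i-1}{\zeta-1}\Big)^{p-1}
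\]
lies in $O_D$. The monomials $x^I$ with $0\le I_i<p$ and $I\ne0$ have reduced trace zero. Hence $\Trd(\eta)=\pm\big(p/(\zeta-1)^{p-1}\big)^{n+1}$, which is a unit.
\end{proof}

To pass to higher exponents, we split $p\alpha$ by a field over which $\alpha$ stays wild.

\begin{prop}\label{upper}
If $\alpha\in\Br(K)$ is $p$-primary and wild, then $\ind(\alpha)\le p^n\ind(p\alpha)$.
\end{prop}

\begin{proof}
Let $L$ be a separable splitting field of $p\alpha$, of degree $\ind(p\alpha)$. By Sylow's theorem, after a base extension of degree prime to $p$, there is a tower $K=L_0\subset\dots\subset L_r=L$ with steps of degree $p$.

The exponent of $\alpha$ over $L_{i,\ur}$ is at least $p$ for $i=0$, and at most $p$ for $i=r$. By restriction and corestriction, it decreases by a factor of at most $p$ at each step. So it equals $p$ for some $i$. Over this $L_i$, the class $p\alpha$ is tame, of index dividing $[L:L_i]$. By Fact \ref{known} (b), it is split by an inertial extension $L'/L_i$ with $[L':K]\le\ind(p\alpha)$. Since $L'_{\ur}=L_{i,\ur}$, the class $\alpha_{L'}$ is wild of exponent $p$. Lemma \ref{wild} now gives $\ind(\alpha)\le[L':K]\,p^n$.
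\end{proof}

\section{\bf Proofs of the main results}

We begin with Theorem \ref{general}, since it contains the existence statements of the other two theorems in characteristic $p$.

\begin{proof}[Proof of Theorem \ref{general}]
(a) We first arrange that $v$ has a coarsening $w\ne v$ whose residue field $K'$ has characteristic $p$. If $\mathrm{char}(K)=p$, take $w$ trivial. Otherwise $[0,v(p)]$ is infinite, so for every $j\in\N$ there is $\gamma_j>0$ in $v(K)$ with $j\gamma_j<v(p)$. Replace $K$ by a nonprincipal ultrapower over $\N$. This preserves the pairs and the inequality $\nu<n+\tau$. The convex subgroup generated by the class of $(\gamma_j)$ does not contain $v(p)$, and it defines the required $w$.

Write $s=m_1+\dots+m_r$, with $r\le\nu$, $m_1=m$ and $1\le m_i\le m$, and put $q=p^s$. The valuation induced by $v$ on $K'$ is nontrivial, with residue field $\wh K$. Choose $b\in K'$ of negative value and a unit $x\in K'$ with $\hat x\notin\wh K^p$. Then $z=b^qx$ is transcendental over $\mathbb F_p$, and the induced valuation on $\mathbb F_p(z)$ is the one at infinity.

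Take distinct positive integers $d_1,\dots,d_r$ prime to $p$. The Witt vectors $(z^{d_i},0,\dots,0)$ of lengths $m_i$ define characters of $\G_{\mathbb F_p(z)}$. Every nonzero $\mathbb F_p$-linear combination of the $z^{d_i}$ has a pole of order prime to $p$. So these characters cut out an extension $M_0$ of degree $q$, totally ramified at infinity. If $y\in M_0$ has a simple pole there, then $y^q/z$ has residue in $\mathbb F_p^*$. Considering $y/b$, one sees that the residue field of $K'M_0$ contains $\hat x^{1/q}$.

Restrict the characters to $K'$, and lift them to $w$-inertial characters $\chi_i$ of $K$. They cut out a field $M$ with $[M:K]\le q$ and $\hat x^{1/q}\in\wh M$. Hence
\[
[M:K]=q,\qquad \wh M=\wh K(\hat x^{1/q}),\qquad v(M)=v(K).
\]
Complete $\hat x$ to a $p$-basis of $\wh K$. Its other members stay $p$-independent in $\wh M$. As $r\le(n-1)+\tau$, there are $b_1,\dots,b_r\in K^*$ satisfying the assumptions of Lemma \ref{division}, and that lemma gives the pair $(p^s,p^m)$.

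(b) By (a), we may assume that $\mathrm{char}(K)=0$ and $[0,v(p)]$ is finite. Then $v(p)$ lies in a convex subgroup $\Z$ of $v(K)$. Take $\mathcal K$, $w$ and $K^\sharp$ as in Lemma \ref{ultra}, and apply Section 4 to $K^\sharp$. Choose $r\le\nu$ with $1\le r\le n$ and $\nu-r\le\tau-1$. There are $t_{r+1},\dots,t_\nu\in\mathcal K^*$ whose $w$-values are linearly independent in $w(\mathcal K)/pw(\mathcal K)$. Denoting $w$-inertial lifts by the same letters, put
\[
\beta=\sum_{i=1}^r\alpha_i(m)+\sum_{i=r+1}^\nu(\chi_{i,m},t_i)\in\Br(\mathcal K).
\]
By \eqref{basic}, $p^m\beta=0$.

Let $\mathcal E$ be the $w$-inertial extension of $\mathcal K$ with residue field $E$, and lift the $z_i$ to $\mathcal E$. By Proposition \ref{lower} (b),
\[
\beta_{\mathcal E}=\sum_{i\le r}(\chi_{i,m},z_i)+\sum_{i>r}(\chi_{i,m},t_i).
\]
By Proposition \ref{lower} (a), these $\nu$ characters cut out an extension of $\mathcal E$ of degree $p^{m\nu}$ whose residue field for $v$ is $\wh E$. Its value group for $v$ maps onto $w(\mathcal K)$, so the values of the $t_i$ remain independent modulo $p$. Lemma \ref{division} shows that $\beta_{\mathcal E}$ has index $p^{m\nu}$ and exponent $p^m$. Hence $\exp(\beta)=p^m$ and $p^{m\nu}\mid\ind(\beta)$. Since $K$ and $\mathcal K$ have the same pairs, (b) follows.
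\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{pairs}]
We first prove the existence statements. In characteristic $p$, they follow from Theorem \ref{general} (a) with $\tau=1$. In characteristic $0$, Lemma \ref{ultra} allows us to assume that $K$ is as in Section 4.

If $n=\infty$, then all $j_i$ are zero, and Proposition \ref{lower} (c) gives every pair $(p^s,p^m)$ with $s\ge m\ge1$. Conversely, if all these pairs occur, then $\Brd_p(K)=\infty$, so $[\wh K:\wh K^p]=\infty$ by \cite[Theorem~2.1~(a)]{Ch}. This proves Theorem \ref{main} (a).

Let $n<\infty$. Proposition \ref{lower} (c) with $m_1=\dots=m_n=m$ gives the first assertion of Theorem \ref{main} (b). With $m_1=m$ and arbitrary $m_i\in[0,m]$, it gives the last assertion of Theorem \ref{pairs}, where $c=j_1+\dots+j_n$. Taking $\nu=n-a$ gives Theorem \ref{pairs} (a), because $j_i=0$ for $i\le n-a$.

Now let $p>2$, and put $\delta=mn-s$. We claim that $(p^s,p^m)$ is a $K$-pair if
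\begin{equation}\tag{6.1}\label{range}
da\le\delta\le d(n-1)\quad\text{for some integer }d\text{ with }0\le d\le m.
\end{equation}
Indeed, $s_0=dn-\delta$ then lies between $d$ and $d(n-a)$. So $s_0=d_1+\dots+d_n$, where $d_1=d$, $0\le d_i\le d$, and $d_i=0$ for $i>n-a$. Put
\[
\alpha=\sum_{i=1}^n\alpha_i(d_i+m-d).
\]
By Proposition \ref{lower} (c), $\exp(\alpha)=p^m$, $\ind(\alpha)\ge p^s$, and $p^l\alpha$ is wild for every $l<m$. By \eqref{basic}, $p^{m-d}\alpha=\sum_i\alpha_i(d_i)$ has index at most $p^{s_0}$. Applying Proposition \ref{upper} $m-d$ times, we get $\ind(\alpha)\le p^{(m-d)n+s_0}=p^s$. This proves the claim.

The case $d=\delta=0$ completes the proof of Theorem \ref{main} (b). If $\delta>0$, then $n\ge2$, and we take $d=\lceil\delta/(n-1)\rceil\le m$. For $a=1$, condition \eqref{range} holds because $d\le\delta$. Suppose that $n\ge2a$ and $\delta\ge a\ge1$. Then \eqref{range} is clear for $d=1$, and for $d\ge2$ we have
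\[
\delta\ge(d-1)(2a-1)+1=da+(d-2)(a-1)\ge da.
\]
This completes the proof of Theorem \ref{pairs}.

It remains to prove the upper bound in Theorem \ref{main} (c), for which we return to the original field $K$. Let $\alpha\in\Br(K)$ have exponent $p^m$, and exponent $p^l$ over $K_{\ur}$. Proposition \ref{upper} gives $\ind(\alpha)\le p^{ln}\ind(p^l\alpha)$, and $p^l\alpha$ is tame. If $\cd_p(\G_{\wh K})=0$, then finite inertial extensions of $K$ have degrees prime to $p$, so $p^l\alpha=0$. If $\Brd_p(\wh K)<n$, write $p^l\alpha=\beta+(\chi,\pi)$ as in Fact \ref{known} (b). Both $\beta$ and $\chi$ are killed by $p^{m-l}$, whence
\[
\ind(p^l\alpha)\le p^{(m-l)(n-1)}p^{m-l}=p^{(m-l)n}.
\]
In both cases $\ind(\alpha)\le p^{mn}$, and this value is attained by part (b).
\end{proof}

\section{\bf An open problem}

The lower bound $p^{mn}$ holds with no restriction on $p$, $m$ or the ramification of $K$. Our results on exact indices are less complete, and they leave the following question open.

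\begin{prob}
Let $(K,v)$ be an {\rm HDV}-field of mixed characteristic $(0,p)$ with $[\wh K:\wh K^p]=p^n$. Is $(p^s,p^m)$ a $K$-pair whenever $1\le m\le s\le mn$?
\end{prob}

Theorem \ref{pairs} gives an affirmative answer if $p\nmid e$, and if $p>2$ and $p^2\nmid e$. For the other fields, it gives the stated ranges of $s$ and bounds the length of any gap independently of $m$. The difficulty is that, for $j_i>0$, the class $\alpha_i(t)$ is given by an algebra of degree $p^{t+j_i}$, and we do not know its exact index. When $p=2$, $e$ is even and $\cd_2(\G_{\wh K})\ne0$, we have proved that the degree in Theorem \ref{main} (b) can be made divisible by $2^{mn}$, but not that it can be made equal to $2^{mn}$.

\end{document}
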